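\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}^d}
\newcommand{\PD}{\mathbb{S}^d_{++}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\T}{\top}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dv}{div}

\title{Tight Bounds for Private Estimation of Gaussian Covariance Matrices\\ in All Schatten Norms}
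\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the number of samples needed to estimate the covariance matrix of a $d$-dimensional Gaussian under $(\eps,\delta)$-differential privacy. For $\eps\le1$ and $\delta\le\eps/\sqrt d$ it is
$\Theta\bigl(d^2/\alpha^2+d^2/(\alpha\eps)+\log(1+\eps/\delta)/\eps\bigr)$
for every relative Frobenius error $\alpha\le c\sqrt d$, and the same number suffices for relative spectral error $\alpha/\sqrt d$. We give bounds for all $\eps$ and $\delta$. They match unless $\delta$ is nearly as large as $\eps$ or larger, and even then they differ by a factor of at most $O(\sqrt{\log(e/\delta)})$. The lower bound is a score attack with clipped eigenvalues. The upper bound is a new mechanism in which $\log(1/\delta)$ appears only additively.
\end{abstract}

\noindent\textbf{Keywords:} Differential privacy, covariance estimation, fingerprinting, exponential mechanism, minimax rates

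\section{Introduction}

Differential privacy (DP) limits how much the output of an analysis can depend on any single record \cite{DMNS}. A basic statistical question is how many extra samples this limit costs, and the covariance matrix of a Gaussian is one of the standard test cases.

Suppose we want relative error $\alpha$ in Frobenius norm. Without privacy, $\Theta(d^2/\alpha^2)$ samples are necessary and sufficient. With $(\eps,\delta)$-DP, lower bounds of order $d^2/(\alpha\eps)$ were proved in various ranges by Kamath, Mouzakis and Singhal \cite{KMS}, Narayanan \cite{Nar}, and Portella and Harvey \cite{PH}. The last of these bounds has no logarithmic loss. It concerns mean squared error and assumes $\eps<1$, $\alpha\in[2^{-d},\sqrt d/15]$ and $\delta\le 1/(3n\ln(en))$, where $n$ is the number of samples. The known upper bounds fall into two regimes.
\begin{itemize}
\item \emph{High accuracy, $\alpha=O(1)$.} Here $\tilde O(d^2/\alpha^2+d^2/(\alpha\eps)+\log(1/\delta)/\eps)$ samples suffice \cite{AAK,HKMN}.
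\item \emph{Low accuracy, $1\ll\alpha=O(\sqrt d)$, and spectral error $\alpha/\sqrt d$.} Here the mechanisms that achieve the term $d^2/(\alpha\eps)$ multiply it by a power of $\log(1/\delta)$ \cite{KLSU,BHS}.
\end{itemize}
This leaves open how large $\delta$ may be before the lower bound fails, and whether small $\delta$ has a multiplicative price. We answer both questions.

\subsection{Our contributions}

Let $\norm{\cdot}_p$ be the Schatten $p$-norm. We measure error by
\[
\err_p(\widehat\Sigma,\Sigma)=d^{1/2-1/p}\,\norm{\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}-I}_p .
\]
This is nondecreasing in $p$. For $p=2$ it is the Mahalanobis error, and for $p=\infty$ it is $\sqrt d$ times the relative spectral error. For a class $\cC$ of covariance matrices, let $n_p(\cC)$ be the least $n$ for which some $(\eps,\delta)$-DP mechanism, given $n$ samples of $\cN(0,\Sigma)$, has $\err_p\le\alpha$ with probability at least $2/3$ for every $\Sigma\in\cC$.

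We consider the class $\PD$ of all positive definite matrices and the class $\cW=\{\Sigma:0.09I\preceq\Sigma\preceq10I\}$ used in \cite{PH}. Set
\[
\eps_*=\min\{\eps,\sqrt\eps\},\qquad
\tau=\min\{\sqrt{\log(e/\delta)},\sqrt d\},
\]
\[
\ell=\begin{cases}\log(1+\eps/\delta)&\text{if }\cC=\PD,\\ \min\{\log(1+\eps/\delta),\ d^2\log(\sqrt d/\alpha)\}&\text{if }\cC=\cW,\end{cases}
\]
where $1/0=\infty$, and define
\[
N(t)=\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha(\eps_*+t\delta)+\delta\alpha^2}+\frac{\ell}{\eps}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
There is a universal constant $c_0>0$ such that for all $d\ge1$, $p\in[1,\infty]$, $0<\alpha\le c_0\sqrt d$, $\eps>0$, $\delta\in[0,1]$ and $\cC\in\{\cW,\PD\}$,
\[
N(\tau)\ \lesssim\ n_p(\cC)\ \lesssim\ N(1).
\]
In particular, $n_p(\cC)=\Theta(N(1))$ whenever $\tau\delta\lesssim\eps$ or $\tau\lesssim\alpha$.
\end{theorem}

The two sides match for all $\delta\le\eps/\sqrt{\log(e/\delta)}$, including $\delta=0$. They match for \emph{every} $\delta$ if $\eps\ge1$, or if $d$ is constant, or if the target is a constant spectral error. As an example, for $\eps\le1$ and $\delta\le\eps/\sqrt d$, estimating an arbitrary covariance to relative spectral error $\beta\le c_0$ takes
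\[
\Theta\Bigl(\frac d{\beta^2}+\frac{d^{3/2}}{\beta\eps}+\frac{\log(1+\eps/\delta)}{\eps}\Bigr)
\]
samples. So for $\eps=1$ one can take $\delta=\exp(-d^{3/2})$ at no cost beyond a constant factor.

The lower bound also holds in the average-case form of \cite{PH}.

\begin{theorem}\label{thm:mse}
There is a distribution of $\Sigma$ on $\cW$ with the following property. If $\cM$ is $(\eps,\delta)$-DP and $\E\norm{\cM(X)-\Sigma}_F^2\le\alpha^2$, where $X$ consists of $n$ samples of $\cN(0,\Sigma)$ and $0<\alpha\le\sqrt d/15$, then
\[
n\gtrsim\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha(\eps_*+\tau\delta)+\delta\alpha^2}.
\]
Moreover, $n\gtrsim d^2/(\alpha\eps_*)$ whenever $\delta\le cd/n$, for a universal constant $c>0$.
\end{theorem}

This enlarges the range of $\delta$ in \cite{PH} by a factor of order $d\log n$, and it removes the conditions $\alpha\ge2^{-d}$ and $\eps<1$. The threshold $d/n$ is optimal, because publishing $O(d)$ random samples is $(0,O(d/n))$-DP and gives error $\sqrt d/15$.

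Two limitations remain. When both $\tau\delta\gg\eps$ and $\tau\gg\alpha$, our bounds may differ by a factor of up to $\tau$, and we do not know which is correct. Also, our mechanism is not computationally efficient.

\subsection{Related Work}

\paragraph{Covariance Matrix Estimation.}
Karwa and Vadhan \cite{KV} treated one dimension, including a lower bound of order $\log(1/\delta)/\eps$. The high-dimensional results closest to ours are listed above. Narayanan's bound \cite{Nar} assumes $\delta\le\eps^2/d^2$ and loses a logarithm for constant success probability. For worst-case data, Steinke and Ullman \cite{SU} showed that a factor $\sqrt{\log(1/\delta)}$ is necessary already for mean estimation, so our upper bound depends on the data being random. Recently, d'Orsi, Novikov and McKelvie \cite{DNM} found the optimal Schatten-norm errors for a different problem, the release of the empirical covariance of bounded data under pure DP.

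\paragraph{Fingerprinting Techniques.}
Our lower bound follows the tracing approach of \cite{BUV,DSSUV}, in the form of the score attack of Cai, Wang and Zhang \cite{CWZ}. Portella and Harvey \cite{PH} proposed integrating by parts against a prior with dependent entries, and carried this out for the Wishart distribution. We follow their proposal with another prior and a clipped statistic. The computation is related to the van Trees inequality \cite{GL}.

Zare Moayedi, Yassaee and Ebrahimi \cite{ZYE} recently proved a lower bound for private Gaussian \emph{sampling} that holds for all $\delta$. Up to logarithms, it has the same kind of trade-off between $\eps$ and $\delta$ as ours. They bound the contribution of $\delta$ jointly over all records, which is also the idea behind our Lemma~\ref{lem:sparse}. The term $\ell/\eps$ comes from a standard packing argument \cite{HT}.

\paragraph{Restricted Exponential Mechanisms.}
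Brown et al.\ \cite{BGSUZ} combined the exponential mechanism \cite{MT} with propose-test-release \cite{DL}. The method was developed further in \cite{LKO,HKMN,AUZ}. Our Lemma~\ref{lem:sampler} is a variant of it that uses truncated noise as in \cite{GDGK}, and for $\alpha=O(1)$ we apply it to the classical distance of Yatracos \cite{Yat}. The new ingredients of our upper bound are the score for large $\alpha$ (Section~\ref{sec:low}) and the passage from Frobenius to spectral error (Section~\ref{sec:boost}).

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$. The space $\Sym$ of symmetric matrices has dimension $m=d(d+1)/2$. Gradients and volumes in $\Sym$ refer to the inner product $\ip AB=\Tr(AB)$, and $\omega(r)$ is the volume of a Frobenius ball of radius $r$.

A dataset $X$ has columns $x_1,\dots,x_n\in\R^d$, and two datasets are neighbors if they differ in at most one column. Two laws $P,Q$ are $(\eps,\delta)$-close if $P(S)\le e^\eps Q(S)+\delta$ and $Q(S)\le e^\eps P(S)+\delta$ for all events $S$. A mechanism is $(\eps,\delta)$-DP if its output laws on neighbors are $(\eps,\delta)$-close. Estimates are assumed symmetric, since symmetrizing does not increase the error. Appendix~\ref{app:facts} lists the standard facts that we use.

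\section{Tight Bounds via a Clipped Score Attack and Volume Ratios}

\subsection{Proof Overview}

For the lower bound, we draw $\Sigma$ at random and correlate each sample with the error of the mechanism, after clipping the eigenvalues of that error. Clipping makes the statistic bounded, so we need no moment assumption on the mechanism. Accuracy forces the total correlation to be large (Section~\ref{sec:LB}), and privacy forces it to be small (Section~\ref{sec:UB}).

For the upper bound, we sample a matrix from a restricted exponential mechanism (Section~\ref{sec:mech}). This needs $\eps n$ to exceed the \emph{sum} of $\log(1+\eps/\delta)$ and the logarithm of the volume ratio of two sublevel sets of a score. For large $\alpha$ and $\eps\le1$, we design a score whose two sublevel sets behave like balls of radii $\alpha\pm O(1)$. The logarithm of the ratio is then $O(d^2/\alpha)$, whereas radii that differ by a constant factor would give $\Theta(d^2)$. This yields a Frobenius guarantee, and twelve independent repetitions turn it into a spectral one (Section~\ref{sec:boost}).

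\subsection{Distribution on $\Sigma$ and the Main Lemmas}

Let $\pi$ be the matrix beta density
\[
\pi(\Sigma)\ \propto\ \bigl(\det(\Sigma-I)\det(9I-\Sigma)\bigr)^{2(d+1)}\qquad\text{on }I\prec\Sigma\prec9I,
\]
extended by zero. Draw $\Sigma\sim\pi$ and independent $z_1,\dots,z_n\sim\cN(0,I)$, and let $x_i=\Sigma^{1/2}z_i$. For $b>0$ and $B\in\Sym$, let $[B]_b$ be $B$ with its eigenvalues clipped to $[-b,b]$. Define
\begin{equation}\label{eq:stat}
W=\tfrac1b\,\Sigma^{-1/2}[\cM(X)-\Sigma]_b\,\Sigma^{-1/2},\qquad
\cA(z,W)=\frac{\ip{W}{zz^\T-I}}{\sqrt d}.
\end{equation}
Since $\Sigma\succeq I$, we have $\norm W_\infty\le1$.

\begin{lemma}[Accuracy forces correlation]\label{lem:LB}
Let $0<b\le1/10$, and let $R$ be the number of eigenvalues of $\cM(X)-\Sigma$ in $(-b,b)$. If $\E R\ge d/3$, then
\[
\sum_{i=1}^n\E\cA(z_i,W)\ge\frac{d^2}{50\,b\sqrt d}.
\]
\end{lemma}

\begin{lemma}[Privacy limits correlation]\label{lem:UB}
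Let $W\in\Sym$ be the output of any $(\eps,\delta)$-DP mechanism on independent $z_1,\dots,z_n\sim\cN(0,I)$, with $\norm W_\infty\le1$ always. Then
\[
\sum_{i=1}^n\E\cA(z_i,W)\lesssim\min\bigl\{d\sqrt n,\ n(\eps_*+\tau\delta)+d\sqrt{n\delta}\bigr\}.
\]
\end{lemma}

The next two statements are in the setting of Theorem~\ref{thm:main}. They are proved in Appendix~\ref{app:packing} and Section~\ref{sec:boost}, respectively.

\begin{lemma}[Packing]\label{lem:packing}
$n_1(\cC)\gtrsim\ell/\eps$.
\end{lemma}

\begin{proposition}[Mechanism]\label{prop:mech}
$n_\infty(\cC)\lesssim d^2/\alpha^2+d^2/(\alpha\eps_*)+\ell/\eps$.
\end{proposition}

\subsection{Completing the proofs of Theorems~\ref{thm:main} and~\ref{thm:mse}}

Conditioned on $\Sigma$, the matrix $W$ in \eqref{eq:stat} is an $(\eps,\delta)$-DP function of $z_1,\dots,z_n$. So if $b\le1/10$ and $\E R\ge d/3$, then Lemmas~\ref{lem:LB} and~\ref{lem:UB} give, with $a=b\sqrt d$,
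\begin{equation}\label{eq:combined}
d^2\lesssim ad\sqrt n\qquad\text{and}\qquad d^2\lesssim an(\eps_*+\tau\delta)+ad\sqrt{n\delta}.
\end{equation}
One of the two terms on the right of the second inequality is $\Omega(d^2)$. Hence
\begin{equation}\label{eq:rate}
n\gtrsim\frac{d^2}{a^2}+\frac{d^2}{a(\eps_*+\tau\delta)+\delta a^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
Take $\Sigma\sim\pi$ and $b=\frac54\alpha/\sqrt d\le1/12$. Then $\E[d-R]\le\alpha^2/b^2=0.64d$, so \eqref{eq:rate} applies. If $n\delta\le cd$, then $an\tau\delta+ad\sqrt{n\delta}\le(c+\sqrt c)d^2$. For small $c$, \eqref{eq:combined} then gives $d^2\lesssim an\eps_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $n_1(\cC)\le n_p(\cC)\le n_\infty(\cC)$. For the lower bound, take $c_0\le1/200$ and $b=20\alpha/\sqrt d$. If $\err_1\le\alpha$ and $\Sigma\preceq9I$, then $\norm{\cM(X)-\Sigma}_1\le9\alpha\sqrt d$, so $R\ge d/2$. This happens with probability at least $2/3$, so $\E R\ge d/3$. Now \eqref{eq:rate} and Lemma~\ref{lem:packing} give $n_1(\cC)\gtrsim N(\tau)$.

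For the upper bound, consider the largest of $\alpha\eps_*$, $\alpha\delta$ and $\delta\alpha^2$.
\begin{itemize}
\item If it is $\alpha\eps_*$, use Proposition~\ref{prop:mech}.
\item If it is $\alpha\delta$, use Proposition~\ref{prop:mech} with privacy parameters $(\delta/3,\delta/3)$. The resulting mechanism is $(0,\delta)$-DP and needs $O(d^2/\alpha^2+d^2/(\alpha\delta))$ samples.
\item If it is $\delta\alpha^2$, output the empirical covariance of a uniformly random set of $\lfloor\delta n\rfloor$ samples. This is $(0,\delta)$-DP, and by Fact~\ref{fact:gauss} it needs $n=O(d^2/(\delta\alpha^2))$.
\end{itemize}
Finally, $\tau\delta\le1$ always. So $\tau\delta\lesssim\eps$ implies $\tau\delta\lesssim\eps_*$, and either condition in the last sentence of the theorem gives $N(1)\lesssim N(\tau)$.
\end{proof}

\section{Lower Bound on the Correlation Statistics via Eigenvalue Clipping}\label{sec:LB}

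We first bound the Fisher information of the prior.

\begin{lemma}\label{lem:prior}
$\E\norm{\nabla\log\pi(\Sigma)}_F^2\le d(d+1)^2/5$.
\end{lemma}

\begin{proof}
Change variables to $A=(\Sigma-5I)/4$. Its density $\tilde\pi$ is proportional to $(\det(I+A)\det(I-A))^\nu$ on $\norm A_\infty<1$, where $\nu=2(d+1)\ge4$. This density is compactly supported and twice continuously differentiable on $\Sym$, so its Laplacian integrates to zero. Therefore
\[
J:=\E\norm{\nabla\log\tilde\pi}_F^2=-\E\Delta\log\tilde\pi,
\]
and both sides are finite. Here $\nabla\log\tilde\pi=\nu G$ with $G=(I+A)^{-1}-(I-A)^{-1}$.

If $B\succ0$ has eigenvalues $b_i$, then
\[
-\Delta\log\det B=\sum_{i\le j}\frac1{b_ib_j}\le\frac{d+1}2\Tr B^{-2}.
\]
For $|a|<1$ and $g=(1+a)^{-1}-(1-a)^{-1}$, we have
\[
(1+a)^{-2}+(1-a)^{-2}=g^2+\frac2{1-a^2}\le2+\frac32g^2.
\]
Summing over the eigenvalues of $A$ gives
\[
J\le\nu\,\frac{d+1}2\Bigl(2d+\frac32\cdot\frac J{\nu^2}\Bigr)=2d(d+1)^2+\frac38J.
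\]
So $J\le\frac{16}5d(d+1)^2$. Returning to the variable $\Sigma$ divides this by $16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LB}]
For fixed $Y\in\Sym$, let $F(\Sigma)=[Y-\Sigma]_b$. Clipping is the Euclidean projection onto a spectral-norm ball, so $F$ is $1$-Lipschitz. Let $\lambda_i$ be the eigenvalues of $Y-\Sigma$, and let $\phi$ be the scalar clipping function. For almost every $\Sigma$, no $\lambda_i$ equals $\pm b$. The formula for the derivative of a matrix function \cite[Theorem~V.3.3]{Bha} then gives
\[
-\dv F(\Sigma)=\sum_{i\le j}\frac{\phi(\lambda_i)-\phi(\lambda_j)}{\lambda_i-\lambda_j},
\]
where a quotient means $\phi'(\lambda_i)$ if $\lambda_i=\lambda_j$. Each term lies in $[0,1]$, and it equals $1$ if both eigenvalues lie in $(-b,b)$.

Let $p_\Sigma$ be the density of $\cN(0,\Sigma)$. For fixed $X$ and $Y$, integrate $F$ by parts against the gradient of the compactly supported $C^1$ function $\pi(\Sigma)\prod_ip_\Sigma(x_i)$. Then integrate over $Y\sim\cM(X)$ and over $X$. Fubini's theorem applies because $F$ and $\dv F$ are bounded. By Jensen's inequality and $\E R\ge d/3$, we obtain
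\[
\E\Bigl\langle F,\ \nabla\log\pi(\Sigma)+\sum_i\nabla_\Sigma\log p_\Sigma(x_i)\Bigr\rangle
=-\E\dv F\ \ge\ \E\frac{R(R+1)}2\ \ge\ \frac{d(d+1)}{18}.
\]
By Lemma~\ref{lem:prior} and $\norm F_F\le\sqrt d/10$, the prior contributes at most $d(d+1)/(10\sqrt5)$ to the left side. Since $\frac1{18}-\frac1{10\sqrt5}>\frac1{100}$, the samples contribute at least $d^2/100$.

Finally, $\nabla_\Sigma\log p_\Sigma(x_i)=\frac12\Sigma^{-1/2}(z_iz_i^\T-I)\Sigma^{-1/2}$. So sample $i$ contributes $\frac12b\sqrt d\,\E\cA(z_i,W)$, and the lemma follows.
\end{proof}

\section{Upper Bound on the Correlation Statistics}\label{sec:UB}

For a fixed $W$ with $\norm W_\infty\le1$ and $z\sim\cN(0,I)$, Fact~\ref{fact:mgf} shows that $\cA(z,W)$ has mean zero and variance at most $2$. It also gives the first bound below, and the second is immediate:
\begin{equation}\label{eq:A}
\E e^{\lambda\cA(z,W)}\le e^{2\lambda^2}\quad\text{for }|\lambda|\le\sqrt d/4,
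\qquad\qquad
|\cA(z,W)|\le\frac{\norm z_2^2+d}{\sqrt d}.
\end{equation}

The parameter $\delta$ lets the output be strongly correlated with a $\delta$ fraction of the samples. The next lemma bounds the total gain from this.

\begin{lemma}\label{lem:sparse}
Let $z_1,\dots,z_n\sim\cN(0,I)$ be independent. Let $W\in\Sym$ and $w_1,\dots,w_n\in[0,1]$ be random, depending arbitrarily on the $z_i$. If $\norm W_\infty\le1$ and $\E[w_i\mid z_i]\le\delta$ for all $i$, then
\[
\E\sum_iw_i\cA(z_i,W)\lesssim n\tau\delta+d\sqrt{n\delta}.
\]
\end{lemma}

\begin{proof}
Assume $\delta>0$, and call the left side $\Gamma$. The second bound in \eqref{eq:A} gives $\Gamma\le2n\delta\sqrt d$. Let
\[
\lambda^2=\log(e/\delta)+\frac{m\log5}{n\delta}.
\]
It suffices to show that also $\Gamma\le8n\delta\lambda$. This is clear if $\lambda>\sqrt d/4$, so assume otherwise.

Let $\mathcal U$ be a $\frac12$-net of the spectral-norm unit ball of $\Sym$ with $|\mathcal U|\le5^m$. The maximum of a linear function on the ball is at most twice its maximum on $\mathcal U$. So for $t=2\lambda+\log(1/\delta)/\lambda$,
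\[
\sum_iw_i\cA(z_i,W)\le2t\sum_iw_i+2\max_{U\in\mathcal U}\sum_i(\cA(z_i,U)-t)_+.
\]
By \eqref{eq:A}, $\E e^{\lambda(\cA(z,U)-t)_+}\le1+e^{2\lambda^2-\lambda t}=1+\delta$. By independence and Jensen's inequality, the expected maximum is at most $(m\log5+n\delta)/\lambda$. Hence
\[
\Gamma\le2n\delta t+2(m\log5+n\delta)/\lambda=6n\delta\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:UB}]
Since $\norm W_F\le\sqrt d$, the sum is at most $\E\norm{\sum_i(z_iz_i^\T-I)}_F\le\sqrt{2mn}$. This gives the first bound.

For the second, let $z_1',\dots,z_n'$ be fresh samples. Let $P_i$ be the law of $(z_i,W)$ and $Q$ the law of $(z_i',W)$. Let $u_i$ and $v_i$ be their densities with respect to $P_i+Q$. Define
\[
w_i=(1-e^\eps v_i/u_i)_+\ \text{ evaluated at }(z_i,W),\qquad
w_i'=(1-e^\eps u_i/v_i)_+\ \text{ evaluated at }(z_i',W).
\]
By privacy, for every $z$, the law of $W$ given $z_i=z$ is $(\eps,\delta)$-close to the marginal law of $W$. Fix a Borel set $S\subseteq\R^d$, and apply this to each section of $D=\{u_i>e^\eps v_i\}\cap(S\times\Sym)$. We get
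\[
\E[w_i\mathbf 1_{z_i\in S}]=P_i(D)-e^\eps Q(D)\le\delta\Pr[z_i\in S].
\]
Thus $\E[w_i\mid z_i]\le\delta$, and symmetrically $\E[w_i'\mid z_i']\le\delta$.

\emph{Case $\eps\le1$.} Write
\[
u_i-v_i=(u_i-e^\eps v_i)_+-(v_i-e^\eps u_i)_++h_i,\qquad h_i=\min(u_i,e^\eps v_i)-\min(v_i,e^\eps u_i).
\]
Then $|h_i|\le(e^\eps-1)v_i$. Under $Q$, the statistic $\cA$ has mean zero and variance at most $2$. Therefore
\[
\E\cA(z_i,W)\le\E[w_i\cA(z_i,W)]+\E[w_i'\cA(z_i',-W)]+\sqrt2(e^\eps-1).
\]
Sum over $i$ and apply Lemma~\ref{lem:sparse} twice.

\emph{Case $1<\eps\le d$.} Write $u_i=(u_i-e^\eps v_i)_++\min(u_i,e^\eps v_i)$. Lemma~\ref{lem:sparse} handles the first part. The second part has mass at most $1$ and is dominated by $e^\eps Q$. With $t=5\sqrt\eps$ and $\lambda=\sqrt\eps/4$, \eqref{eq:A} shows that its contribution to $\E\cA(z_i,W)$ is at most
\[
t+e^\eps\E_Q(\cA-t)_+\le t+\lambda^{-1}e^{\eps+2\lambda^2-\lambda t}\le9\sqrt\eps.
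\]

\emph{Case $\eps>d$.} By \eqref{eq:A}, $\E\cA(z_i,W)\le2\sqrt d\le2\sqrt\eps$.
\end{proof}

\section{Estimation in Frobenius Norm via Volume Ratios}\label{sec:mech}

We estimate the inverse of $\Sigma$. A \emph{score} is a measurable function $q(X,\Theta)\ge0$ of a dataset and a matrix $\Theta\in\PD$ that changes by at most $1$ between neighbors. It is \emph{invariant} if $q(AX,A^{-\T}\Theta A^{-1})=q(X,\Theta)$ for all invertible $A$. Let $\eta=\eps/3$. Given a score and an integer $k\ge1$, define
\[
V_X(t)=\vol\{\Theta:q(X,\Theta)\le t\},\qquad
f_X(\Theta)=\bigl(e^{\eta(4k-q(X,\Theta))}-1\bigr)_+,\qquad Z_X=\int f_X.
\]
When $0<Z_X<\infty$, let $\mu_X$ be the law with density $f_X/Z_X$. We call $X$ \emph{stable} if
\[
V_X(k)>0\qquad\text{and}\qquad V_X(5k)\le e^{\eta k}V_X(k)<\infty.
\]

\subsection{Private Sampling}

\begin{lemma}\label{lem:sampler}
\begin{enumerate}
\item[(a)] If $\delta>0$ and $k\ge2+6\log(1+\eps/\delta)/\eps$, then some $(\eps,\delta)$-DP mechanism has output law $\mu_X$ on every stable $X$.
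\item[(b)] Let $\cB\subseteq\PD$ have finite positive volume. Some $(\eps,0)$-DP mechanism has output law within total variation distance $\vol(\cB)/Z_X$ of $\mu_X$ whenever $Z_X>0$ and $\{q(X,\cdot)\le4k\}\subseteq\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), sample from the density on $\cB$ proportional to $f_X+1$. This function changes by a factor of at most $e^\eta$ between neighbors, so the mechanism is $(2\eta,0)$-DP. Under the stated conditions, its output law is a mixture of $\mu_X$ and the uniform law on $\cB$, and the latter has weight at most $\vol(\cB)/Z_X$.

For (a), let $\gamma=(e^\eta-1)/(e^{\eta k/2}-1)$. The assumption on $k$ gives
\[
e^{\eta k/2}\ge e^\eta(1+\eps/\delta)\ge1+3(e^\eta-1)/\delta,
\]
so $\gamma\le\delta/3$. For $0\le j\le k$, let $G_j(X)$ be the condition
\[
V_X(2k-j)>0\qquad\text{and}\qquad V_X(4k+j)\le e^{\eta k}V_X(2k-j)<\infty.
\]
Neighbors $X,X'$ satisfy $V_{X'}(t)\le V_X(t+1)$ for all $t$. So $G_j(X)$ implies both $G_{j-1}(X)$ and $G_{j-1}(X')$. Hence the number $g(X)$ of indices $j\in\{1,\dots,k\}$ for which $G_j(X)$ holds changes by at most $1$ between neighbors. It equals $k$ if $X$ is stable.

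The mechanism draws $\xi\in\{1,\dots,k\}$ with $\Pr[\xi=j]\propto e^{\eta\min(j-1,k-j)}$. It outputs a sample of $\mu_X$ if $\xi\le g(X)$, and the zero matrix otherwise. Consecutive values of $\xi$ have probabilities within a factor $e^\eta$, and each endpoint has probability at most $\gamma$. So the test $\xi\le g(X)$ is $(\eta,\gamma)$-DP.

Fix neighbors $X,X'$. If $g(X)=g(X')=0$, both outputs are zero. Otherwise $G_0$ holds for both datasets. Then
\[
Z_X\ge(e^{2\eta k}-1)V_X(2k)\ge(e^{\eta k}-1)V_X(4k),
\]
so $(e^\eta-1)V_X(4k)\le\gamma Z_X$, and likewise for $X'$. Pointwise, we have
\[
f_{X'}\le e^\eta f_X+(e^\eta-1)\mathbf 1\{q(X',\cdot)\le4k\}.
\]
Integrating over a set $S$ gives $Z_{X'}\mu_{X'}(S)\le e^\eta Z_X\mu_X(S)+\gamma Z_{X'}$. Exchanging $X$ and $X'$ and taking $S=\PD$ gives $(1-\gamma)Z_X\le e^\eta Z_{X'}$. Together these give
\[
\mu_{X'}(S)\le e^{2\eta}\mu_X(S)+2\gamma.
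\]
By symmetry and basic composition with the test, the two output laws are $(3\eta,3\gamma)$-close.
\end{proof}

It remains to find a score for which Gaussian data are stable.

\begin{proposition}\label{prop:score}
There are universal constants $c,C,C'>0$ with the following property. Suppose that $0<\alpha\le c\sqrt d$ and $n\ge C(d^2/\alpha^2+d^2/(\alpha\eps_*))$. Then there are an invariant score and an integer $k\ge n/2000$ such that, for $n$ samples $X$ of $\cN(0,I)$, the following all hold with probability at least $0.99$:
\begin{enumerate}
\item[(i)] $X$ is stable;
\item[(ii)] $V_X(k)\ge\omega(c\alpha)$, and $q(X,\Theta)\le4k$ implies $\Theta\preceq200I$;
\item[(iii)] $\mu_X\{\norm{\Theta-I}_F>C'\alpha\}\le0.001$.
\end{enumerate}
\end{proposition}

We use one score for $\alpha\ge\alpha_0$ and another for $\alpha<\alpha_0$, where $\alpha_0$ is a universal constant fixed below. The constant $C$ is chosen last. Note that $n\ge Cd$, so terms such as $(2/e)^n$ are as small as we wish. In both scores the suprema can be restricted to rational parameters, so the scores are measurable.

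\subsection{The Low-Accuracy Score}\label{sec:low}

Let $y_i=\Theta^{1/2}x_i$ and $k=\lfloor n/20\rfloor\ge n/21$. Set $q=\max(q_1,q_2)$, where
\[
q_1=\max_{U\in\Sym,\ \norm U_F\le1}\#\{i:\ip{y_iy_i^\T-I}U>\alpha\},\qquad
q_2=\max_{\norm v_2\le1}\#\{i:\ip{y_i}v^2>100\}.
\]
This is a score. It is invariant because replacing $(X,\Theta)$ by $(AX,A^{-\T}\Theta A^{-1})$ multiplies all the $y_i$ by one orthogonal matrix. Put
\[
s=C_1\Bigl(1+\frac m{n\alpha}\Bigr),\qquad\alpha_0=4C_1,
\]
where $C_1$ is a large universal constant. For $\alpha\ge\alpha_0$ and large $C$, we have $s\le\alpha/2$.

\begin{proof}[Proof of Proposition~\ref{prop:score} for $\alpha\ge\alpha_0$]
We show that $V_X(k)$ and $V_X(5k)$ lie between constant multiples of $\omega(\alpha-s)$ and $\omega(\alpha+s)$. Since $n$ may be much smaller than $m$, we cannot control $q_1$ this precisely for all $\Theta$ at once. We instead fix $\Theta$ and then apply Fubini's theorem.

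\emph{Step 1: two uniform bounds.} By Fact~\ref{fact:vc}, with probability at least $0.999$, every set $\{x:\ip ux^2>100\}$ has empirical frequency within $0.01$ of its probability. That probability is at most $0.02$ if $\norm u_2^2\le2$, and at least $0.47$ if $\norm u_2^2>200$. So for all $\Theta$,
\begin{equation}\label{eq:q2}
\norm\Theta_\infty\le2\ \Rightarrow\ q_2\le k,\qquad\qquad\norm\Theta_\infty>200\ \Rightarrow\ q_2>5k.
\end{equation}

For $S\subseteq\{1,\dots,n\}$, let $\widehat\Sigma_S=|S|^{-1}\sum_{i\in S}x_ix_i^\T$. Fix $S$ with $|S|=j\ge k$, and let $\sigma\in\R^d$ list the singular values of the matrix with columns $x_i/\sqrt j$, $i\in S$. Then $\norm{\sigma-\mathbf1}_2$ is a $j^{-1/2}$-Lipschitz function of the data. It is at most $\norm{\widehat\Sigma_S-I}_F$, so its mean is at most $\sqrt{2m/j}$. By Fact~\ref{fact:gauss}, with probability at least $1-3e^{-n}$,
\[
\norm{\sigma-\mathbf1}_2\le\sqrt{2m/j}+\sqrt{2n/j}\qquad\text{and}\qquad\max_l\sigma_l\lesssim1.
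\]
Also $\norm{\widehat\Sigma_S-I}_F\le(1+\max_l\sigma_l)\norm{\sigma-\mathbf1}_2$. By a union bound, with probability at least $1-3(2/e)^n$,
\begin{equation}\label{eq:subsets}
\norm{\widehat\Sigma_S-I}_F\le\rho\quad\text{for all }|S|\ge k,\qquad\text{where }\rho^2=O(1+m/n).
\end{equation}

\emph{Step 2: the large sublevel set.} Let $L=200$. Fix $\Theta\preceq LI$ with $r=\norm{\Theta-I}_F>0$, and put $U=(\Theta-I)/r$ and $H=\Theta U$. Then
\begin{equation}\label{eq:shift}
\ip{y_iy_i^\T-I}U=r+\ip{x_ix_i^\T-I}H,\qquad\norm H_F\le L,\qquad\norm H_\infty\le L^2/r.
\end{equation}
Suppose $r=\alpha+t$ with $t\ge s$. By Fact~\ref{fact:mgf} with $\lambda=-t/(4L^2)$, the inner product on the left is at most $\alpha$ with probability at most $e^{-t^2/(8L^2)}$. If $q_1\le5k$, this must happen for at least $n/2$ indices. Taking $C_1\ge128L^2$, we get
\[
\Pr[q_1(X,\Theta)\le5k]\le2^ne^{-nt^2/(16L^2)}\le e^{-nt^2/(32L^2)}.
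\]
Let $t_j=s+j$ for $j\ge0$. Since $m/\alpha\le nt_j/C_1$, the shell $t_j<t\le t_j+1$ has volume at most
\[
\omega(\alpha)e^{m(t_j+1)/\alpha}\le\omega(\alpha)e^{nt_j^2/(64L^2)}.
\]
So the set of $\Theta\preceq LI$ with $r>\alpha+s$ and $q_1\le5k$ has expected volume at most
\[
\omega(\alpha)\sum_{j\ge0}e^{-nt_j^2/(64L^2)}\le2e^{-n}\omega(\alpha).
\]
By Markov's inequality, its volume is at most $\omega(\alpha)$ except with probability $2e^{-n}$. Together with \eqref{eq:q2}, this gives
\begin{equation}\label{eq:outer}
V_X(5k)\le2\omega(\alpha+s)\le2\omega(\alpha)e^{ms/\alpha}.
\end{equation}

\emph{Step 3: the small sublevel set.} Let
\[
\mathcal K=\{\Theta:\norm{\Theta-I}_F\le\alpha-s,\ \norm{\Theta-I}_\infty\le1/2\}.
\]
By Fact~\ref{fact:ball}, $\vol\mathcal K\ge\omega(\alpha-s)/2$. Fix $\Theta\in\mathcal K$, and now put $H=\Theta(\Theta-I)$, so that $\norm H_F\le2\alpha$. For $|S|=k$, Fact~\ref{fact:mgf} with $\lambda=1/(8\alpha)$ gives
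\[
\Pr[\ip{\widehat\Sigma_S-I}H>200\alpha]\le e^{k(1/8-25)}\le e^{-n}.
\]
Call $\Theta$ \emph{good} if this event occurs for no $S$ of size $k$. Each $\Theta\in\mathcal K$ is good with probability at least $1-(2/e)^n$. By Fubini's theorem and Markov's inequality, at least half of $\mathcal K$ is good except with probability $2(2/e)^n$.

If $\Theta$ is good and \eqref{eq:subsets} holds, then for every $S$ of size $k$,
\begin{align*}
\norm{\Theta^{1/2}\widehat\Sigma_S\Theta^{1/2}-I}_F^2
&=\norm{\Theta-I}_F^2+2\ip{\widehat\Sigma_S-I}H+\norm{\Theta^{1/2}(\widehat\Sigma_S-I)\Theta^{1/2}}_F^2\\
&\le(\alpha-s)^2+400\alpha+4\rho^2\ \le\ \alpha^2.
\end{align*}
The last step holds for large $C_1$, because $\alpha^2-(\alpha-s)^2\ge\alpha s=C_1(\alpha+m/n)$. If some $U$ had $k$ indices with $\ip{y_iy_i^\T-I}U>\alpha$, then averaging over them would contradict this bound. Hence $q_1<k$, and $q_2\le k$ by \eqref{eq:q2}. Therefore
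\begin{equation}\label{eq:inner}
V_X(k)\ge\tfrac14\omega(\alpha-s)\ge\tfrac14\omega(\alpha)e^{-2ms/\alpha}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:outer} and \eqref{eq:inner},
\[
\log\frac{V_X(5k)}{V_X(k)}\le\log8+\frac{3ms}\alpha\lesssim\frac m\alpha+\frac{m^2}{n\alpha^2}.
\]
Since $\eps\ge\eps_*$ and $\eps\ge\eps_*^2$, the assumption on $n$ gives both $\eps n\ge Cm/\alpha$ and $\eps n\ge C^2m^2/(n\alpha^2)$. This proves (i) for large $C$. Part (ii) follows from \eqref{eq:q2} and \eqref{eq:inner}.

For (iii), take any $\Theta\ne I$ with $q\le4k$. Then $\Theta\preceq LI$, and the inner product in \eqref{eq:shift} is at most $\alpha$ for at least $n/2$ indices. Averaging over them and using \eqref{eq:subsets} gives $r\le\alpha+L\rho\lesssim\alpha$.
\end{proof}

\subsection{The High-Accuracy Score}

Let $\mathcal Q$ be the family of sets $\{x:x^\T Ux>t\}$ with $U\in\Sym$ and $t\in\R$. Write $P_\Theta=\cN(0,\Theta^{-1})$. Let $k=\lfloor n/1000\rfloor$ and
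\[
q(X,\Theta)=\sup_{S\in\mathcal Q}\bigl|\#\{i:x_i\in S\}-nP_\Theta(S)\bigr|.
\]
This is an invariant score, because invertible linear maps permute $\mathcal Q$.

\begin{proof}[Proof of Proposition~\ref{prop:score} for $\alpha<\alpha_0$]
Let $a=\alpha/(10^4\alpha_0)$, so that $4an\le k$. By Fact~\ref{fact:vc}, $q(X,I)\le an$ with probability at least $0.99$. Assume this holds. The set where the density of $P_\Theta$ exceeds that of $P_I$ belongs to $\mathcal Q$. Hence $|q(X,\Theta)/n-\TV(P_\Theta,P_I)|\le a$ for all $\Theta$. By Fact~\ref{fact:tv}, for $2a\le t\le1/200$,
\[
\{\norm{\Theta-I}_F\le t/3\}\subseteq\{q\le tn\}\subseteq\{\norm{\Theta-I}_F\le150t\}.
\]
This gives (ii). It also gives $V_X(5k)/V_X(k)\le2250^m$, which proves (i) because $\eps n\ge Cm/\alpha_0$.

For (iii), we have $Z_X\ge\frac12e^{\eta(4k-2an)}\omega(2a/3)$. So for $j\ge2$,
\[
\mu_X\{2^jan<q\le2^{j+1}an\}\le2\,(450\cdot2^j)^m\,e^{-\eta(2^j-2)an}.
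\]
Since $\eta an/m$ is at least a constant multiple of $C$, these bounds sum to at most $0.001$ for large $C$. Finally, $q\le4an$ implies $\norm{\Theta-I}_F\le600a\le\alpha$.
\end{proof}

\section{From Frobenius Error to Spectral Error}\label{sec:boost}

An error matrix of small Frobenius norm has few large eigenvalues. For an invariant score, the corresponding eigenspace is uniformly random, so independent runs make their large errors in nearly orthogonal subspaces. We show that this determines $\Sigma$ in spectral norm.

Say that $\Psi\in\PD$ \emph{fits} $\Theta_1,\dots,\Theta_{12}\in\Sym$ at scale $b$ if there are orthogonal projections $P_1,\dots,P_{12}$ such that
\[
\sum_jP_j\preceq2I\qquad\text{and}\qquad\norm{E_j(I-P_j)}_\infty\le b\ \text{ for all }j,\quad\text{where }E_j=\Psi^{-1/2}\Theta_j\Psi^{-1/2}-I.
\]

\begin{lemma}\label{lem:fit}
If $\Psi$ and $\Psi'$ both fit $\Theta_1,\dots,\Theta_{12}$ at scale $b\le1/8$, then
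$\norm{\Psi^{1/2}\Psi'^{-1}\Psi^{1/2}-I}_\infty\le8b$.
\end{lemma}

\begin{proof}
Let $E_j',P_j'$ be the matrices associated with $\Psi'$. Put
\[
T=\Psi'^{1/2}\Psi^{-1/2},\qquad D=T-T^{-\T},\qquad\kappa=\max(\norm T_\infty,\norm{T^{-1}}_\infty).
\]
The singular value decomposition of $T$ shows that $\norm D_\infty=\kappa-1/\kappa$. Both $(I+E_j')T$ and $T^{-\T}(I+E_j)$ equal $\Psi'^{-1/2}\Theta_j\Psi^{-1/2}$. So $D=T^{-\T}E_j-E_j'T$, and therefore
\[
\norm{(I-P_j')D(I-P_j)}_\infty\le2b\kappa.
\]
Now average over $j$ the identity
\[
D=(I-P_j')D(I-P_j)+P_j'D+DP_j-P_j'DP_j.
\]
Each of the last three terms, summed over $j$, has norm at most $2\norm D_\infty$. For the last one this follows from Cauchy--Schwarz. Thus $\norm D_\infty\le2b\kappa+\frac6{12}\norm D_\infty$, which gives $\kappa^{-2}\ge1-4b$.

The eigenvalues of $\Psi^{1/2}\Psi'^{-1}\Psi^{1/2}=(T^\T T)^{-1}$ lie in $[\kappa^{-2},\kappa^2]$. They are therefore within $4b/(1-4b)\le8b$ of $1$.
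\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mech}]
Let $a=\alpha/800$ and $b=100a/\sqrt d\le1/8$. Take the score from Proposition~\ref{prop:score} with accuracy parameter $a/C'$. Split the data into twelve batches $X_1,\dots,X_{12}$, each of size a large constant times $d^2/\alpha^2+d^2/(\alpha\eps_*)+\ell/\eps$. (If $\ell=\infty$, there is nothing to prove.)

On each batch, run Lemma~\ref{lem:sampler}(a) if $\ell=\log(1+\eps/\delta)$. Otherwise $\cC=\cW$, and we run Lemma~\ref{lem:sampler}(b) with $\cB=\{0\prec\Theta\preceq2300I\}$. If some $\Psi'$ fits the twelve outputs at scale $b$, return $\Psi'^{-1}$, and otherwise return $I$. Fitting is a semialgebraic condition, so $\Psi'$ can be chosen measurably. The batches are disjoint, so the mechanism is $(\eps,\delta)$-DP.

For the analysis, draw $\Theta_j\sim\mu_{X_j}$ if $X_j$ is stable, and set $\Theta_j=0$ otherwise. Let $E_j=\Sigma^{1/2}\Theta_j\Sigma^{1/2}-I$. The map $\Theta\mapsto A^{-\T}\Theta A^{-1}$ multiplies all volumes by $|\det A|^{-(d+1)}$. Since the score is invariant, stability is unchanged by $X\mapsto AX$, and this map carries $\mu_X$ to $\mu_{AX}$. Hence the $E_j$ are independent, their law does not depend on $\Sigma$, and their law is invariant under orthogonal conjugation.

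Suppose that $\Sigma^{-1/2}X_j$ satisfies (i)--(iii) of Proposition~\ref{prop:score}. Then $\norm{E_j}_F\le a$ except with probability $0.001$. In case (a), the actual output on batch $j$ has the same law as $\Theta_j$. In case (b), part (ii) and $\Sigma\in\cW$ give $\{q(X_j,\cdot)\le4k\}\subseteq\cB$ and
\[
\frac{\vol\cB}{Z_{X_j}}\le\frac{\omega(2300\sqrt d)}{(e^{3\eta k}-1)\,10^{-m}\,\omega(ca/C')}\le0.001,
\]
because $\eta k$ is at least a large multiple of $d^2\log(\sqrt d/\alpha)$. So there is a coupling under which, except with probability $12\cdot0.012$, every actual output equals $\Theta_j$ and every $\norm{E_j}_F\le a$.

Let $P_j$ project onto the eigenvectors of $E_j$ with eigenvalues outside $[-b,b]$. Condition on the spectra of the $E_j$, and assume that $\norm{E_j}_F\le a$ for all $j$. The $P_j$ are then independent, uniformly random projections of ranks at most $a^2/b^2=d/10^4$. If $d<10^4$, they are all zero.

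Otherwise, realize $P_j$ as the projection onto the column span of $G_j$, where $G=[G_1\cdots G_{12}]$ is a standard Gaussian matrix with $d$ rows and at most $12d/10^4$ columns. By Fact~\ref{fact:gauss}, with probability at least $0.99$, its singular values lie in $[0.86\sqrt d,1.14\sqrt d]$. In that case $P_j\preceq G_jG_j^\T/(0.86^2d)$, and so
\[
\sum_jP_j\preceq(1.14/0.86)^2I\preceq2I.
\]

Thus $\Sigma^{-1}$ fits the outputs with probability at least $1-0.144-0.01>2/3$. When it does, Lemma~\ref{lem:fit} gives $\err_\infty\le8b\sqrt d=\alpha$.
\end{proof}

\appendix

\section{Omitted proofs}\label{app:packing}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Suppose that $\Sigma_1,\dots,\Sigma_K\in\cC$ have disjoint sets $S_j=\{Y:\err_1(Y,\Sigma_j)\le\alpha\}$. The mechanism's output on the all-zero dataset lies in some $S_j$ with probability at most $1/K$. Any dataset differs from that one in at most $n$ columns. So group privacy and accuracy on $\Sigma_j$ give
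\[
\frac23\le\frac{e^{n\eps}}K+\delta\,\frac{e^{n\eps}-1}{e^\eps-1}.
\]
One of the two terms is at least $1/3$. Hence
\[
n\eps\ge\min\bigl\{\log(K/3),\ \log(1+\eps/(3\delta))\bigr\}\ge\min\bigl\{\log(K/3),\ \tfrac13\log(1+\eps/\delta)\bigr\}.
\]

For $\cC=\PD$, take $\Sigma_j=4^jI$ and let $K\to\infty$. The sets $S_j$ are disjoint because $Y\in S_j$ implies $|4^{-j}\Tr Y-d|\le d/2$.

For $\cC=\cW$, take a maximal subset of $\{I\preceq\Sigma\preceq9I\}$ whose pairwise distances in $\norm\cdot_1$ exceed $18\alpha\sqrt d$. The sets $S_j$ are again disjoint. Let $B_p$ be the unit ball of $\norm\cdot_p$ in $\Sym$. By maximality, $K\ge\vol(4B_\infty)/\vol(18\alpha\sqrt d\,B_1)$. The balls $B_1$ and $B_\infty$ are polar to each other, so the Blaschke--Santal\'o inequality gives $\vol(B_1)\vol(B_\infty)\le\omega(1)^2$. Fact~\ref{fact:ball} gives $\vol(B_\infty)\ge\frac12\omega(2c_1\sqrt d)$. Therefore, for small $c_0$,
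\[
K\ge\frac14\Bigl(\frac{8c_1^2\sqrt d}{9\alpha}\Bigr)^m\ge3\Bigl(\frac{\sqrt d}\alpha\Bigr)^{m/2}.\qedhere
\]
\end{proof}

\section{Mathematical Background}\label{app:facts}

\begin{fact}\label{fact:mgf}
Let $z\sim\cN(0,I)$ and $H\in\Sym$. Then $\ip H{zz^\T-I}$ has mean zero and variance $2\norm H_F^2$. If $|\lambda|\,\norm H_\infty\le1/4$, then $\E\exp(\lambda\ip H{zz^\T-I})\le\exp(2\lambda^2\norm H_F^2)$.
\end{fact}

This follows by diagonalizing $H$ and using $-t-\frac12\log(1-2t)\le2t^2$ for $|t|\le1/4$.

\begin{fact}[see \cite{DS,Bha}]\label{fact:gauss}
A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. For $a\ge b$, the singular values of an $a\times b$ standard Gaussian matrix all lie within $\sqrt b+t$ of $\sqrt a$ with probability at least $1-2e^{-t^2/2}$. The ordered vector of singular values is a $1$-Lipschitz function of a matrix, from the Frobenius norm to the Euclidean norm.
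\end{fact}

\begin{fact}[{see \cite[Section~8.3]{Ver}}]\label{fact:vc}
For a class of sets of VC dimension $v$, the largest difference between probability and empirical frequency in $n$ independent samples has expectation $O(\sqrt{v/n})$.
\end{fact}

The sets in $\mathcal Q$ are halfspaces in the variable $xx^\T$, so $\mathcal Q$ has VC dimension at most $m+1$. The sets $\{x:\ip ux^2>100\}$ are unions of two halfspaces, so their class has VC dimension $O(d)$.

\begin{fact}[{\cite[Theorem~1.1]{DMR}}]\label{fact:tv}
For $\Theta\in\PD$ and $r=\min\{1,\norm{\Theta-I}_F\}$,
\[
r/100\le\TV(\cN(0,\Theta^{-1}),\cN(0,I))\le3r/2.
\]
\end{fact}

\begin{fact}\label{fact:ball}
There is a universal constant $c_1>0$ such that, for $r\le c_1\sqrt d$, at least half of the volume of $\{B\in\Sym:\norm B_F\le r\}$ satisfies $\norm B_\infty\le1/2$.
\end{fact}

Indeed, the direction of a standard Gaussian $G\in\Sym$ is uniform and independent of $\norm G_F$. So a uniform point of the unit sphere has expected spectral norm $\E\norm G_\infty/\E\norm G_F\lesssim1/\sqrt d$, and Markov's inequality applies.

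\end{document}
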